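# The generalized lower bound theorem for centrally symmetric polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley proved that a centrally symmetric simplicial $d$-polytope satisfies $g_r\ge\binom dr-\binom d{r-1}$ for $r\le d/2$. We prove the conjecture of Klee, Nevo, Novik and Zheng that characterizes equality: it holds if and only if the polytope can be subdivided into one cross-polytope and simplices, with no new face of dimension at most $d-r$. We prove an analogue for homology spheres with an equivariant Lefschetz property. For $r=2$ we settle the equality case for all centrally symmetric connected homology manifolds.

## 1. Introduction

Write $h_j$ for the $h$-numbers of a simplicial complex $\Delta$, and $g_j=h_j-h_{j-1}$. Let $\Delta(k)$ be the complex of those vertex sets all of whose subsets of size at most $k+1$ lie in $\Delta$. Murai and Nevo [MN] proved the generalized lower bound conjecture of McMullen and Walkup: if $\Delta$ is the boundary complex of a simplicial $d$-polytope and $g_r=0$ for some $r\le d/2$, then $\Delta(d-r)$ triangulates the polytope.

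A polytope $P$ is *centrally symmetric* (*cs*) if $P=-P$. A simplicial complex on the vertex set $V=\{\pm1,\dots,\pm n\}$ is *cs* if it is invariant under $v\mapsto -v$ and has no edge $\{v,-v\}$. Stanley [S2] proved in 1987 that every cs simplicial $d$-polytope satisfies
$$g_r\ \ge\ \binom dr-\binom d{r-1}\qquad(1\le r\le d/2).\tag{1}$$

### Previous results

- Klee, Nevo, Novik and Zheng [KNNZ] characterized equality for $r=2$. The extremal polytopes arise from a cross-polytope by *symmetric stacking*, that is, by repeatedly stacking over antipodal pairs of facets. For $r\ge3$ they conjectured the structure in Theorem A below; see [KNNZ, §8] and [N, Conjecture 7.6].
- For $r\ge3$, the best result I know of is due to Novik and Zheng [NZ]. They proved that equality for $r$ implies equality for all $j$ with $r\le j\le d/2$. If also $r\le d/2-1$, they showed that $\partial P$ contains the boundary of a $\lfloor d/2\rfloor$-dimensional cross-polytope.
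- A second conjecture in [KNNZ, §8] extends the case $r=2$ to spheres, manifolds and normal pseudomanifolds. Cruickshank, Jackson and Tanigawa [CJT] proved its inequality part.

### New results

**Theorem A.** *Let $P$ be a cs simplicial $d$-polytope with boundary complex $\Delta$, and let $1\le r\le d/2$. The following are equivalent.*

*(a) $g_r=\binom dr-\binom d{r-1}$.*

*(b) $P$ has a polytopal subdivision in which one cell is a cs $d$-dimensional cross-polytope, all other cells are simplices, and every cell of dimension at most $d-r$ is a face of $P$.*

*The subdivision in (b) is unique. Its simplices are the convex hulls of the faces of $\Delta(d-r)$, so they come in antipodal pairs. Exactly $h_r-\binom dr$ of them have dimension $d$.*

This proves the first conjecture in full. The main content is (a)⇒(b).

Homology is taken with complex coefficients, and manifolds have no boundary. For $W\subseteq[n]$, let $\Gamma_W$ be the boundary complex of the cross-polytope on $\pm W$. Its faces are the subsets of $\pm W$ containing no antipodal pair. Condition $(L_r)$, defined in §2, asks that one Lefschetz map be injective on antisymmetric elements. It holds for cs simplicial polytopes.

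**Theorem B.** *Let $2\le r\le d/2$. Let $\Delta$ be a cs homology $(d-1)$-sphere that satisfies $(L_r)$ and has $g_r=\binom dr-\binom d{r-1}$. Then $\Gamma_W\subseteq\Delta(d-r)$ for exactly one $d$-set $W$. If $o$ is a new vertex, then*
$$T=\Delta(d-r)\cup(o*\Gamma_W)$$
*is a homology $d$-ball with boundary $\Delta$.*

The last assertion means that $\operatorname{lk}_TF$ is acyclic for $F\in\Delta$, and has the homology of a $(d-|F|)$-sphere for $F\in T\setminus\Delta$.

**Theorem C.** *Let $d\ge4$, and let $\Delta$ be a connected cs homology $(d-1)$-manifold, orientable or not. Then $g_2=\binom d2-d$ if and only if $\Delta$ arises from the boundary of the $d$-dimensional cross-polytope by symmetric stacking.*

Theorem C has no Lefschetz hypothesis. It proves the equality part of the second conjecture for spheres and manifolds. We do not treat pseudomanifolds that are not homology manifolds, and we do not prove $(L_r)$ for arbitrary cs spheres.

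### Method

The key idea of [MN] is that two consecutive Lefschetz isomorphisms force the low-degree part of the face ring to come from a complex of one dimension more. There it is implemented with generic initial ideals and Green's crystallization principle.

In the cs case the Hilbert function need not have a constant stretch. Only its antisymmetric part does, and that part is not a ring. We replace generic initial ideals by the commuting operators that the two isomorphisms define, a device familiar from the theory of border bases [M]. A trace identity bounds the support of their joint eigenvalues. We then show that each eigenvalue is simple and comes from an antipodal pair of $d$-simplices. When the contributions of these simplices are subtracted from the top stress of $\Delta$, a single cross-polytope remains.

## 2. Stresses

Let $\Delta$ be a cs complex on $V$, with $n\ge d$. A configuration $p_1,\dots,p_n\in\mathbb R^d$ is *general* if any $d$ of its vectors are linearly independent. Fix such a configuration and put $p_{-i}=-p_i$. In $S=\mathbb C[x_v:v\in V]$ set
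$$y_i=x_i+x_{-i},\qquad z_i=x_i-x_{-i},\qquad \ell=\sum_{i=1}^ny_i,\qquad \theta_j=\sum_{i=1}^np_{ij}z_i,$$
where $p_{ij}$ is the $j$th coordinate of $p_i$. Let $\Theta=(\theta_1,\dots,\theta_d)$, let $\mathbb C[\Delta]$ be the face ring, and put
$$A=A(\Delta)=\mathbb C[\Delta]/(\Theta).$$
In $\mathbb C[\Delta]$ we have $z_i^2=y_i^2$.

The words *even* and *odd*, applied to polynomials, refer to the $+1$ and $-1$ eigenspaces of the involution $v\mapsto-v$. Thus $A_j=A_j^+\oplus A_j^-$. We say that $\Delta$ satisfies **$(L_r)$** if $\ell:A^-_{r-1}\to A^-_r$ is injective for some general $p$.

Following Lee [L], let $S$ act on $\mathbb C[t_v:v\in V]$ by $x_v\circ\omega=\partial\omega/\partial t_v$. We say that $f$ *kills* $\omega$ if $f\circ\omega=0$. Write $\bar\omega$ for the image of $\omega$ under $t_v\mapsto t_{-v}$.

A polynomial *lives on* a complex if the support of each of its monomials in the $t_v$ is a face. The space $\mathcal S_j$ of *$j$-stresses* consists of the degree-$j$ forms that live on $\Delta$ and are killed by $\Theta$. It is dual to $A_j$, and $\mathcal S_j^\pm$ is dual to $A_j^\pm$. Every monomial of $t_v\,(x_v\circ\omega)$ occurs in $\omega$.

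Put $Y_i=(t_i+t_{-i})/2$ and $Y^J=\prod_{i\in J}Y_i$. Then $y_i\circ Y_j=\delta_{ij}$, and a polynomial is killed by all $z_i$ exactly when it is a polynomial in the $Y_i$. For $\lambda=\sum c_vt_v$ and $f\in S_j$, let $f(\lambda)$ be the value of $f$ at $(c_v)$. Then $f\circ\lambda^j=j!\,f(\lambda)$.

We use the following known facts.

**(F1)** [S3, Chapters II and III] Let $\Delta$ be a homology $(d-1)$-sphere, not necessarily cs, with linearly independent vectors on each facet. Then $\Theta$ is a regular sequence, $\dim A_j=h_j$, and $A$ is a Poincaré duality algebra with top degree $d$. The monomial $x_G=\prod_{v\in G}x_v$ is nonzero in $A_d$ for each facet $G$.

**(F2)** [S2] For a cs homology $(d-1)$-sphere,
$$e_j:=\dim A_j^-=\tfrac12\Big(h_j-\binom dj\Big).$$
In particular $e_j=e_{d-j}$, and $A_d$ is even.

**(F3)** [S1] If the $p_v$ are the vertices of a rational cs simplicial $d$-polytope with boundary complex $\Delta$, then $\ell:A_{r-1}\to A_r$ is injective for $r\le d/2$. A small symmetric perturbation makes the vertices of any cs simplicial polytope rational and general. So its boundary complex satisfies $(L_r)$.

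**(F4)** [NZ, Theorem 3.5] For any cs complex, if $\ell:A^-_{j-1}\to A^-_j$ is surjective for $j=r\ge2$, then it is surjective for all $j\ge r$.

## 3. Crystallization of odd stresses

The following theorem makes no assumption on the dimension or topology of $\Delta$.

**Theorem 3.1.** *Let $\Delta$ be a cs complex, let $p$ be general, and let $k\ge2$. Suppose that both maps*
$$A^-_{k-1}\xrightarrow{\ \ell\ }A^-_k\xrightarrow{\ \ell\ }A^-_{k+1}$$
*are bijective, and let $m$ be the common dimension. Then there are sets $F_1,\dots,F_m\in\Delta(k)$ of size $d+1$ and linear forms $\lambda_1,\dots,\lambda_m$ such that:*

*(i) $\lambda_a$ involves exactly the variables $t_v$ with $v\in F_a$, it is killed by $\Theta$, and $\ell(\lambda_a)=1$;*

*(ii) the forms $\lambda_a^{k+1}-\bar\lambda_a^{k+1}$ are a basis of $\mathcal S^-_{k+1}$;*

*(iii) the $m$ vectors $(y_1(\lambda_a),\dots,y_n(\lambda_a))$ are distinct.*

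Since $p$ is general, $F_a$ determines $\lambda_a$. So (iii) implies that the $2m$ sets $\pm F_a$ are distinct.

We keep the hypotheses of Theorem 3.1 throughout this section.

**Lemma 3.2.** *$\Delta(k-1)$ has no face with $d+2$ vertices.*

*Proof.* Let $G$ be such a face. It contains no antipodal pair, because $k\ge2$. The points $p_v$, $v\in G$, are affinely dependent. So there is a nonzero linear form $\alpha$ in the $t_v$, $v\in G$, killed by $\Theta$ and $\ell$. Then $\alpha^k-\bar\alpha^k$ is a nonzero element of $\mathcal S_k^-$ killed by $\ell$. This contradicts the surjectivity of $\ell:A_{k-1}^-\to A_k^-$. ∎

### Commuting operators

Let $E=A^-_{k-1}$. For a linear form $\xi=\sum\xi_iy_i$, define $M_\xi\in\operatorname{End}E$ by $\ell M_\xi a=\xi a$. Put $M_i=M_{y_i}$. Since
$$\ell^2M_\xi M_{\xi'}a=\xi\xi'a,$$
these operators commute. Also $\sum M_i=1$.

The transposes $M_\xi^*$ act on $E^*=\mathcal S^-_{k-1}$. For $\eta\in E^*$, let $\hat\eta\in\mathcal S^-_{k+1}$ be the unique stress with $\ell^2\circ\hat\eta=\eta$. Then
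$$\xi\xi'\circ\hat\eta=M_\xi^*M_{\xi'}^*\eta,\qquad \xi\circ\hat\eta=\ell\circ\widehat{M_\xi^*\eta}.\tag{2}$$
The first identity is dual to the one above. The second follows because $\ell$ is injective on $\mathcal S_k^-$. In particular, $M_\xi^*\eta=0$ if and only if $\xi\circ\hat\eta=0$.

Fix a joint eigenvalue $\mu\in\mathbb C^n$ of $M_1,\dots,M_n$, so that $\sum\mu_i=1$. Put
$$U=\{i:\mu_i\ne0\},\qquad \mathfrak m=\Big\{\sum\xi_iy_i:\sum\xi_i\mu_i=0\Big\}.$$
An *eigenvector* will mean a nonzero $\eta\in E^*$ with $M_i^*\eta=\mu_i\eta$ for all $i$. Equivalently, $\mathfrak m\circ\hat\eta=0$.

**Lemma 3.3.** $|U|\le d+1$.

*Proof.* For $v\in[n]$, the derivation
$$\tau_v=x_v\frac{\partial}{\partial x_v}-x_{-v}\frac{\partial}{\partial x_{-v}}$$
preserves monomial ideals, so it acts on $\mathbb C[\Delta]$. It exchanges even and odd elements, and
$$\tau_vy_w=\delta_{vw}z_v,\qquad\tau_v\ell=z_v,\qquad\tau_v\theta_j=p_{vj}y_v.$$

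Choose a linear section $s:E\to\mathbb C[\Delta]^-_{k-1}$. There are linear maps $b_{wj}:E\to\mathbb C[\Delta]^+_{k-1}$ with
$$y_w\,s(a)-\ell\,s(M_wa)=\sum_j\theta_j\,b_{wj}(a).$$
Apply $\tau_v$ and reduce modulo $\Theta$. This gives, in $A_k^+$,
$$z_v(\delta_{vw}a-M_wa)+y_w\,\tau_vs(a)-\ell\,\tau_vs(M_wa)=y_v\sum_jp_{vj}b_{wj}(a).\tag{3}$$

Fix $u\in U$. Define operators $Z_v$, $B_v$, $B'_{wj}$ on $E$ by the following equations in $A$:
$$\ell^2Z_va=z_uz_va,\qquad \ell B_va=z_u\,\tau_vs(a),\qquad \ell B'_{wj}a=z_u\,b_{wj}(a).$$
Multiply (3) by $z_u$ and cancel $\ell^2$. We obtain
$$Z_v(\delta_{vw}-M_w)+M_wB_v-B_vM_w=M_v\sum_jp_{vj}B'_{wj}.\tag{4}$$

Let $E_\mu\subseteq E$ be the generalized joint eigenspace of $\mu$. For $w\in U$, let $R_w$ be the inverse of $M_w$ on $E_\mu$, and zero on the other generalized joint eigenspaces. The $R_w$ commute with each other and with all $M_i$.

For $v,w\in U$, multiply (4) on the left by $R_vR_w$ and take traces. The commutator contributes zero, so
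$$\delta_{vw}\operatorname{tr}(R_v^2Z_v)-\operatorname{tr}(R_vZ_v)=\phi_w(p_v),\tag{5}$$
where $\phi_w$ is the linear functional on $\mathbb C^d$ with coefficients $\operatorname{tr}(R_wB'_{wj})$.

Since $z_u^2=y_u^2$, we have $Z_u=M_u^2$. Hence $\operatorname{tr}(R_u^2Z_u)=\dim E_\mu\ne0$.

Suppose that $|U|\ge d+2$, and choose $u'\in U\setminus\{u\}$. By (5), the functional $\phi_u-\phi_{u'}$ is nonzero at $p_u$ and vanishes at $p_v$ for all $v\in U\setminus\{u,u'\}$. The latter vectors span $\mathbb C^d$, a contradiction. ∎

### The eigenvectors

Call an index $v\in[n]\setminus U$ *outer*. Then $y_v\in\mathfrak m$. An index $v$ *occurs* in a polynomial if $t_v$ or $t_{-v}$ does. A polynomial is *inner* if no outer index occurs in it.

Let $\mathcal I_j$ be the space of inner forms of degree $j$ that are killed by $\Theta$, by $\mathfrak m$, and by all $x_ix_{-i}$.

Call $\mu$ *simplicial* if $|U|=d+1$ and $\sum_{u\in U}\epsilon_u\mu_up_u=0$ for some signs $\epsilon_u$. In that case fix such signs and put
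$$F=\{\epsilon_uu:u\in U\},\qquad\lambda=\sum_{u\in U}\mu_u\,t_{\epsilon_uu}.$$
Then $\Theta$ kills $\lambda$ and $\bar\lambda$, and $y_i(\lambda)=y_i(\bar\lambda)=\mu_i$.

**Lemma 3.4.** *If $\mu$ is simplicial, then $\lambda^j,\bar\lambda^j$ is a basis of $\mathcal I_j$ for each $j\ge1$. Otherwise $\mathcal I_j=0$ for $j\ge3$, and $\mathcal I_2$ has no nonzero even element.*

*Proof.* The space $\mathcal I_j$ is dual to the degree-$j$ part of the quotient $Q$ of $S$ by $\Theta$, $\mathfrak m$, the $x_ix_{-i}$, and the $x_{\pm v}$ with $v$ outer. In $Q$ we have
$$y_u=\mu_u\ell,\qquad z_u^2=\mu_u^2\ell^2,\qquad\sum_{u\in U}z_up_u=0.$$
If $|U|\le d$, then all $z_u=0$ and $\ell^2=0$, so $Q_2=0$.

If $|U|=d+1$, let $\sum\nu_up_u=0$ be the linear dependence on $U$. It is unique up to scaling, and all $\nu_u\ne0$. Then $z_u=\nu_uz$ for one odd element $z$, and
$$Q=\mathbb C[\ell,z]/(\nu_u^2z^2-\mu_u^2\ell^2:u\in U).$$
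These quadrics are all proportional exactly when $\mu$ is simplicial. In that case $\dim Q_j=2$ for $j\ge1$, and $\lambda^j,\bar\lambda^j$ are independent elements of $\mathcal I_j$. Otherwise $z^2=\ell^2=0$, and only the odd element $\ell z$ survives in degrees $\ge2$. ∎

Call $\omega\in\mathcal S_{k+1}^-$ *tame* if either $\mathfrak m\circ\omega=0$, or $\mu$ is simplicial and $\mathfrak m\circ\omega\subseteq\mathbb C(\lambda^k-\bar\lambda^k)$. In both cases
$$x_{\pm v}\,\xi\circ\omega=0\qquad(v\text{ outer},\ \xi\in\mathfrak m).\tag{6}$$

Part (a) of the next lemma uses a variant of a construction of stresses from [NZ].

**Lemma 3.5.** *Let $\omega$ be tame.*

*(a) Let $v\ne w$ be outer, and suppose that $\chi=z_vz_w\circ\omega$ is nonzero. Then $\chi$ is an eigenvector, $v$ does not occur in $\chi$, $\ell^2\circ\chi\ne0$, and $\hat\chi$ is not inner.*

*(b) If $z_vz_w\circ\omega=0$ for all outer $v\ne w$, then $\omega$ is inner.*

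*Proof.* (a) By (6), $\chi$ is killed by $\mathfrak m$, and
$$4\,x_{\epsilon v}x_{\epsilon'w}\circ\omega=\epsilon\epsilon'\chi\qquad\text{for all signs }\epsilon,\epsilon'.$$
So all four polynomials $t_{\pm v}t_{\pm w}\chi$ live on $\Delta$. No face contains an antipodal pair, so neither $v$ nor $w$ occurs in $\chi$. It also follows that $Y_vY_w\chi\in\mathcal S^-_{k+1}$.

Write $Y_vY_w\chi=\hat\rho$. By (2),
$$(M_v^*)^2\rho=(M_w^*)^2\rho=0,\qquad M_v^*M_w^*\rho=\chi.$$
Hence $M_v^*\chi=M_w^*\chi=0$. For $\xi\in\mathfrak m$, the form $\xi-\xi_vy_v-\xi_wy_w$ kills $\hat\rho$. So the corresponding operator annihilates $\rho$, and therefore $\chi$. Thus $M_\xi^*\chi=0$, and $\chi$ is an eigenvector.

Again by (2),
$$(1-M_v^*-M_w^*)^2\rho=(\ell-y_v-y_w)^2\circ\hat\rho=Y_vY_w\,(\ell^2\circ\chi).$$
Applying $M_v^*M_w^*$ to the left side gives $\chi\ne0$. Hence $\ell^2\circ\chi\ne0$.

Suppose that $\hat\chi$ is inner. Then it is a nonzero odd element of $\mathcal I_{k+1}$. By Lemma 3.4, $\mu$ is simplicial and $\hat\chi$ is a multiple of $\lambda^{k+1}-\bar\lambda^{k+1}$. Since $\lambda$ and $\bar\lambda$ involve disjoint sets of variables, $F\in\Delta(k)$. Moreover $\chi$ is a nonzero multiple of $\lambda^{k-1}-\bar\lambda^{k-1}$, and $t_v\chi$ lives on $\Delta$. Therefore $F\cup\{v\}\in\Delta(k-1)$, contrary to Lemma 3.2.

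(b) Let $v$ be outer, let $v'\in\{v,-v\}$, and put $\psi=x_{v'}\circ\omega$. By (6), $\psi$ is killed by $\mathfrak m$, and in particular by $y_w$ for all outer $w$. By (6) and the hypothesis, it is killed by $z_w$ for all outer $w\ne v$. It is killed by $x_{-v'}$ and $y_v$, hence also by $z_v$. So $\psi\in\mathcal I_k$.

If $\mu$ is not simplicial, then $y_v\circ\omega=0$ by tameness. Also $z_v\circ\omega$ is an even element of $\mathcal I_k$, so it is zero by Lemma 3.4.

If $\mu$ is simplicial, then $\psi$ is a combination of $\lambda^k$ and $\bar\lambda^k$, and $t_{v'}\psi$ lives on $\Delta$. If $\psi\ne0$, then $F\cup\{v'\}$ or $(-F)\cup\{v'\}$ lies in $\Delta(k-1)$, contrary to Lemma 3.2.

In either case $v$ does not occur in $\omega$. ∎

### Proof of Theorem 3.1

*Step 1: $\hat\eta$ is inner for every eigenvector $\eta$.*

Suppose not, and choose a counterexample $\eta$ in which the fewest outer indices occur. By Lemma 3.5(b), $\chi=z_vz_w\circ\hat\eta\ne0$ for some outer $v\ne w$. By Lemma 3.5(a), $\chi$ is another counterexample, and $v$ does not occur in it. But $v$ occurs in $\eta$, because $z_vz_w\circ\eta=\ell^2\circ\chi\ne0$.

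Let $w'$ be an outer index that occurs in $\chi$. Since $y_{w'}\circ\chi=0$, we have $z_{w'}\circ\chi\ne0$. Hence $z_vz_{w'}\circ\hat\eta\ne0$. Lemma 3.5(a) now gives $z_vz_{w'}\circ\eta\ne0$, so $w'$ occurs in $\eta$. Thus fewer outer indices occur in $\chi$ than in $\eta$, a contradiction.

By Lemma 3.4, it follows that $\mu$ is simplicial and that its eigenspace is a line. This line is spanned by the $\eta$ with $\hat\eta=\lambda^{k+1}-\bar\lambda^{k+1}$. In particular $F\in\Delta(k)$.

*Step 2: the generalized eigenspace of $\mu$ in $E^*$ is this line.*

Suppose not. Then some $\eta$ outside the line is mapped into the line by all $M_\xi^*$ with $\xi\in\mathfrak m$. By (2), the stress $\omega=\hat\eta$ satisfies
$$\xi\circ\omega=c(\xi)\,(\lambda^k-\bar\lambda^k)\qquad(\xi\in\mathfrak m)$$
for a nonzero linear functional $c$ on $\mathfrak m$. So $\omega$ is tame.

By Step 1 and Lemma 3.5(a), $z_vz_w\circ\omega=0$ for all outer $v\ne w$. By Lemma 3.5(b), $\omega$ is inner. Hence $c(y_v)=0$ for outer $v$.

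Let $u,u'\in U$. Since $\omega$ is inner and killed by $\Theta$, it is killed by $\epsilon_{u'}\mu_{u'}z_u-\epsilon_u\mu_uz_{u'}$. Using $z_i^2=y_i^2$, we see that it is killed by
$$\mu_{u'}^2y_u^2-\mu_u^2y_{u'}^2=(\mu_{u'}y_u+\mu_uy_{u'})\,\xi,\qquad\text{where }\xi=\mu_{u'}y_u-\mu_uy_{u'}\in\mathfrak m.$$
This says that
$$2k\,\mu_u\mu_{u'}\,c(\xi)\,(\lambda^{k-1}-\bar\lambda^{k-1})=0,$$
so $c(\xi)=0$. These forms $\xi$ and the outer $y_v$ span $\mathfrak m$. Thus $c=0$, a contradiction.

Hence there are $m$ distinct joint eigenvalues. The associated sets $F$ and forms $\lambda$ satisfy (i)–(iii). ∎

## 4. Finding the cross-polytope

In this section and the next, assume the hypotheses of Theorem B. Take $p$ as in $(L_r)$, and put $K=\Delta(d-r)$ and $m=e_r$.

By (F2), the assumption on $g_r$ means that $e_{r-1}=e_r$. So $\ell:A^-_{r-1}\to A^-_r$ is bijective. By (F4), all maps in
$$A^-_{r-1}\xrightarrow{\ \ell\ }A^-_r\xrightarrow{\ \ell\ }\cdots\xrightarrow{\ \ell\ }A^-_{d-r+1}$$
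are surjective. Both ends have dimension $m$, so all these maps are bijective. Call $j$ a *middle degree* if $r-1\le j\le d-r+1$.

Apply Theorem 3.1 with $k=d-r$. We obtain sets $F_a\in K$ and forms $\lambda_a$. Applying powers of $\ell$ shows that
$$\{\lambda_a^j-\bar\lambda_a^j:1\le a\le m\}\ \text{ is a basis of }\mathcal S_j^-\text{ in every middle degree }j.\tag{7}$$

**Proposition 4.1.** *There is exactly one $d$-set $W$ with $\Gamma_W\subseteq K$. Moreover:*

*(i) In every middle degree $j$, the forms $\lambda_a^j$, $\bar\lambda_a^j$ and $Y^J$, where $J\subseteq W$ and $|J|=j$, are a basis of $\mathcal S_j$.*

*(ii) There is a $d$-chain $\gamma$ in $T=K\cup(o*\Gamma_W)$ whose boundary is a nonzero cycle of $\Delta$. Its support consists exactly of the $2m$ sets $\pm F_a$ and the $2^d$ facets of $o*\Gamma_W$.*

*Proof.* Let $\Omega$ span $\mathcal S_d$. It is even by (F2).

*Step 1: decomposing $\Omega$.* By (7), the map $f\mapsto(f(\lambda_a))_a$ identifies $A_j^-$ with $\mathbb C^m$ in every middle degree. Multiplication by $\ell$ becomes the identity. Multiplication by $y_i$ becomes the diagonal matrix with entries $y_i(\lambda_a)$.

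The pairings
$$A_j^-\times A^-_{d-j}\to\mathbb C,\qquad(f,g)\mapsto fg\circ\Omega,$$
therefore define a single bilinear form on $\mathbb C^m$. The diagonal matrices above are self-adjoint for it. By Theorem 3.1(iii), the form is diagonal. So there are constants $c_a$ such that
$$\Omega_0=\Omega-\sum_ac_a(\lambda_a^d+\bar\lambda_a^d)$$
is killed by $fg$ whenever $f$ and $g$ are odd forms of middle degrees $j$ and $d-j$.

Consider a degree-$d$ monomial in the $y_i$ and $z_i$ with positive $z$-degree. If its $z$-degree is odd, it kills $\Omega_0$ by parity.

If its $z$-degree is $2b$, split the $z$-factors into two groups of odd size: $b$ and $b$, or $b-1$ and $b+1$. Distribute the $y$-factors evenly, giving a spare factor to a smallest group. The two resulting monomials are odd, and their degrees differ by at most $2$. Since $r\le d/2$, both degrees are middle. So this monomial also kills $\Omega_0$.

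Thus $\Omega_0$ is a polynomial in the $Y_i$. It lives on $K$, so it is killed by each $y_i^2=z_i^2+4x_ix_{-i}$. Hence
$$\Omega=\sum_ac_a(\lambda_a^d+\bar\lambda_a^d)+\sum_{|W|=d}c_WY^W.\tag{8}$$
Distinct $Y^W$ have no common monomial in the $t_v$. So $c_W\ne0$ implies $\Gamma_W\subseteq K$.

*Step 2: there is at most one $W$.* The $2m$ stresses $\lambda_a^r,\bar\lambda_a^r$ are linearly independent modulo polynomials in the $Y_i$. To see this, suppose that $\sum(b_a\lambda_a^r+b'_a\bar\lambda_a^r)$ is such a polynomial. Its odd part vanishes, so $b_a=b_a'$ by (7). Applying $z_i$ gives
$$\sum_ab_a\,z_i(\lambda_a)\,(\lambda_a^{r-1}-\bar\lambda_a^{r-1})=0.$$
For each $a$, some $z_i(\lambda_a)$ is nonzero. So all $b_a=0$ by (7).

Since $\dim\mathcal S_r=2m+\binom dr$, at most $\binom dr$ of the forms $Y^J$ with $|J|=r$ are stresses. If $\Gamma_W\subseteq K$, then $Y^J$ is a stress for every $r$-subset $J$ of $W$. So there is at most one such $d$-set $W$.

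*Step 3: existence of $W$, and (i).* By Poincaré duality, $\mathcal S_j=S_{d-j}\circ\Omega$. By (8), this space lies in the span of the forms $\lambda_a^j,\bar\lambda_a^j$ with $c_a\ne0$, together with the forms $Y^J$ with $J\subseteq W$, $|J|=j$ and $c_W\ne0$.

In a middle degree, $\dim\mathcal S_j=2m+\binom dj$. By Step 2, this forces $W$ to exist and forces $c_W$ and all $c_a$ to be nonzero. It also proves (i).

*Step 4: proof of (ii).* To a degree-$d$ form $\omega$ killed by $\Theta$, associate the chain
$$c(\omega)=\sum_{|G|=d}(x_G\circ\omega)\,\det(p_G)\,[G],$$
where the determinant and the orientation use the same ordering of $G$. This is a cycle: the coefficient of a $(d-1)$-set $H$ in its boundary is $\pm x_H\theta\circ\omega$, where
$$\theta=\sum_{v\in V}\det(p_H,p_v)\,x_v$$
lies in the span of $\Theta$.

The cycle $c(\Omega)$ is supported on $\Delta$ and is nonzero by (F1). Since $p$ is general, $c(\lambda_a^d)$ and $c(\bar\lambda_a^d)$ are nonzero multiples of $\partial[F_a]$ and $\partial[-F_a]$. Likewise $c(Y^W)$ is a nonzero multiple of the fundamental cycle of $\Gamma_W$, which is the boundary of its cone with apex $o$. Applying $c$ to (8) proves (ii). ∎

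## 5. Proof of Theorem B

As in [MN], we first show that the candidate ball is Cohen–Macaulay and then identify its boundary.

### $T$ is Cohen–Macaulay

Let $I$ be the kernel of $\mathbb C[K]\to\mathbb C[\Gamma_W]$. It is generated by the variables $x_v$ with $v\notin\pm W$. There is an exact sequence
$$0\to I\to\mathbb C[T]\to\mathbb C[o*\Gamma_W]\to0,\tag{9}$$
in which $x_o$ annihilates $I$.

Since $\Theta$ is regular on $\mathbb C[\Gamma_W]$, the module $N=I/\Theta I$ is the kernel of $A(K)\to A(\Gamma_W)$. In degrees $j\le d-r+1$ we have $A(K)_j=A_j$, so $\dim N_j=2e_j$.

The stresses of $\Gamma_W$ are spanned by the $Y^J$ with $J\subseteq W$. So by Proposition 4.1(i), the classes of $\lambda_a^j,\bar\lambda_a^j$ form a basis of $N_j^*$ for $j=r-1,r$. Hence $\ell:N_{r-1}\to N_r$ is bijective. This has two consequences.

- Since $N$ is generated in degree $1$, the quotient $N/\ell N$ vanishes in all degrees $\ge r$.
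- The map $\ell$ is injective on $N_j$ for all $j\le r-1$. Indeed, by Poincaré duality in $A$, a nonzero element of $N_j$ has a nonzero multiple in $N_{r-1}$.

The sequence $\Theta,\ell+x_o$ is regular on $\mathbb C[o*\Gamma_W]$, with quotient $A(\Gamma_W)$. So (9) stays exact modulo this sequence. The Hilbert series of $\mathbb C[T]/(\Theta,\ell+x_o)$ is therefore
$$(1+q)^d+2\sum_{j=0}^{r-1}(e_j-e_{j-1})\,q^j,\tag{10}$$
where $e_{-1}=0$.

This quotient has finite length $2^d+2m$. So $\dim T=d$, and $\Theta,\ell+x_o$ is a linear system of parameters. The multiplicity of $\mathbb C[T]$ is the number of $d$-faces of $T$, which is at least $2^d+2m$.

The length of the quotient by a linear system of parameters is always at least the multiplicity, with equality exactly for Cohen–Macaulay rings [BH, §4.7]. Thus $T$ is Cohen–Macaulay, and its $h$-polynomial $h_T(q)$ is (10). Its facets are exactly the simplices in the support of $\gamma$.

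### The boundary of $T$

Put $w(G)=q^{|G|}(1-q)^{d+1-|G|}$. Then
$$\sum_{G\in T}w(G)=h_T(q),\qquad\sum_{G\in\Delta}w(G)=(1-q)\,h_\Delta(q).$$
We have $h_\Delta(q)=(1+q)^d+2\sum e_jq^j$. The sequence $e_j$ is symmetric, and it is constant in the middle degrees. So (10) gives
$$\sum_{G\in T\setminus\Delta}w(G)=h_T(q)-(1-q)\,h_\Delta(q)=q^{d+1}h_T(1/q).\tag{11}$$

Let $\beta_G=\dim\widetilde H_{d-|G|}(\operatorname{lk}_TG)$. By Reisner's criterion the other reduced homology groups of this link vanish. Hence
$$\beta_G=\sum_{G\subseteq G'\in T}(-1)^{d+1-|G'|}.$$
Exchanging the order of summation gives
$$\sum_{G\in T}\beta_G\,w(G)=\sum_{G'\in T}(q-1)^{d+1-|G'|}=q^{d+1}h_T(1/q).\tag{12}$$

The polynomials $q^i(1-q)^{d+1-i}$ are linearly independent. So (11) and (12) show that, for each $i$, the sum of the $\beta_G$ over $|G|=i$ equals the number of $i$-sets in $T\setminus\Delta$.

If $G\in T\setminus\Delta$, the terms of $\gamma$ that contain $G$ give a nonzero top-dimensional cycle in $\operatorname{lk}_TG$. So $\beta_G\ge1$. It follows that $\beta_G=1$ for $G\notin\Delta$ and $\beta_G=0$ for $G\in\Delta$. This proves Theorem B. ∎

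## 6. Proof of Theorem A

**(a)⇒(b).** If $r=1$, then $n=d$, so $P$ is a cross-polytope and $\Delta(d-1)=\Delta$. The trivial subdivision has all the stated properties.

Let $r\ge2$. By (F3), the results of §§4–5 apply to $\Delta$. The complexes $K$ and $T$, the set $W$ and the chain $\gamma$ are abstract data. So we may now let $p_v$ denote the original, unperturbed vertices of $P$. Write $\operatorname{conv}G$ for the convex hull of the $p_v$, $v\in G$.

First, *disjoint faces $G,G'$ of $K$ have disjoint convex hulls*. This is essentially [MN, Lemma 4.2], which follows Bagchi and Datta. Suppose that the hulls meet. Then the $d+2$ equations
$$\sum_{v\in G}\alpha_vp_v=\sum_{v\in G'}\alpha_vp_v,\qquad\sum_{v\in G}\alpha_v=\sum_{v\in G'}\alpha_v=1$$
have a nonnegative solution. So they have one with at most $d+2$ nonzero entries. On one side the support has size at most $\lfloor d/2\rfloor+1\le d-r+1$, so it is a face of $P$. But a face of $P$ does not meet the convex hull of the remaining vertices. This is a contradiction.

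After cancelling common vertices, it follows that each point is a convex combination supported on a face of $K$ in at most one way. So the sets $\operatorname{conv}G$, $G\in K$, form a geometric realization of $K$.

The vectors $p_i$, $i\in W$, are linearly independent. Otherwise $0$ would lie in $\operatorname{conv}G\cap\operatorname{conv}(-G)$ for some $G\in\Gamma_W$. Thus $C=\operatorname{conv}(\pm W)$ is a cs cross-polytope, and its boundary realizes $\Gamma_W$.

*No simplex of $K$ meets the interior of $C$.* Suppose that the relative interior of $\operatorname{conv}G$ does. Then $G\notin\Gamma_W$, so this relative interior misses $\partial C$. Therefore $\operatorname{conv}G\subseteq C$. The only vertices of $P$ in $C$ are those indexed by $\pm W$, and $G$ contains no antipodal pair. Hence $G\in\Gamma_W$, a contradiction.

So $C$ and the simplices of $K$ form a polytopal complex $\mathcal C$ inside $P$. Its union is the image of the piecewise linear map $T\to\mathbb R^d$ given by $v\mapsto p_v$ and $o\mapsto0$. Suppose that this image misses an interior point $b$ of $P$. By Proposition 4.1(ii), the fundamental class of $\partial P$ then vanishes in $H_{d-1}(\mathbb R^d\setminus\{b\})$, which is false. So $\mathcal C$ subdivides $P$.

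The cells of $\mathcal C$ of dimension at most $d-r$ are faces of $P$ by the definition of $K$. By §5, $\mathcal C$ has exactly $2m=h_r-\binom dr$ simplices of dimension $d$.

**(b)⇒(a).** Let $B$ be a triangulated $d$-ball, and let $H(q)=\sum H_iq^i$ be the sum of $w(G)$ over its interior faces. Identity (12) holds for $B$ and gives $H(q)=q^{d+1}h_B(1/q)$. Since $h_B-H=(1-q)h_{\partial B}$, we get
$$g_r(\partial B)=H_{d+1-r}-H_r.$$
So $g_r(\partial B)$ depends only on the numbers of interior faces of each size at most $d+1-r$.

Given a subdivision as in (b), replace its cross-polytope $C$ by the cone $0*\partial C$. The result triangulates $P$. Its interior faces of size at most $d+1-r$ are exactly those of $0*\partial C$. Hence
$$g_r(P)=g_r(C)=\binom dr-\binom d{r-1}.$$

**Uniqueness.** In any subdivision as in (b), all vertices are vertices of $P$, and all simplices belong to $K$. Its cross-polytope is $\operatorname{conv}(\pm W)$, because $W$ is unique. So the subdivision is a subcomplex of $\mathcal C$ with the same union, and therefore equals $\mathcal C$. ∎

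## 7. Proof of Theorem C

We use three more known results about connected homology $(d-1)$-manifolds, where $d\ge4$.

**(M1)** If the manifold is cs, its graph has an infinitesimally rigid realization in $\mathbb R^d$ with $p_{-v}=-p_v$, and $g_2\ge\binom d2-d$ [CJT]. If equality holds, every equilibrium stress of such a realization is symmetric [KNNZ, Corollary 3.2].

**(M2)** We have $g_2\ge0$, with equality only for stacked spheres [K, T].

**(M3)** A *missing facet* is a minimal non-face with $d$ vertices. Cutting along its boundary exhibits the manifold as a connected sum of homology manifolds, or as the result of a handle addition on a homology manifold. This goes back to Walkup; see [NS, Proposition 7.8]. The number $g_2$ is additive under connected sum, and it increases by $\binom{d+1}2$ under handle addition.

Stacking preserves $g_2$, so the "if" part is clear. For the converse, suppose that $g_2=\binom d2-d$, and use induction on $n$. If $n=d$, then $\Delta\subseteq\Gamma_{[d]}$, and hence $\Delta=\Gamma_{[d]}$. Assume that $n>d$.

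*Step 1: the odd Lefschetz maps are surjective.* Infinitesimal rigidity is an open condition, so we may take the realization $p$ in (M1) to be general. An element of $\mathcal S_2$ killed by $\ell$ is determined by its coefficients on edges, and these form an equilibrium stress. By (M1), every such element is even. So $\ell:A_1^-\to A_2^-$ is surjective. By (F4), all maps in
$$A_1^-\xrightarrow{\ \ell\ }A_2^-\xrightarrow{\ \ell\ }\cdots\xrightarrow{\ \ell\ }A^-_{d-1}\tag{13}$$
are surjective. Note that $\dim A_1^-=n-d$.

*Step 2: they are bijective.* It suffices to show that $\dim\mathcal S^-_{d-1}\ge n-d$.

For a vertex $v$, eliminating $x_v$ identifies $\mathbb C[\operatorname{st}v]/(\Theta)$ with an Artinian reduction of the face ring of the homology sphere $\operatorname{lk}v$. By (F1), there is a stress $\omega_v\in\mathcal S_{d-1}$ that lives on $\operatorname{st}v$ and has $x_H\circ\omega_v\ne0$ for every facet $H$ of $\operatorname{lk}v$. Choose these so that $\omega_{-v}=\bar\omega_v$.

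Consider a relation $\sum_{v\in V}a_v\omega_v=0$. Let $H\cup\{u\}$ and $H\cup\{u'\}$ be adjacent facets. Applying $x_H$ gives a linear equation among the $a_v$ with $v\in H\cup\{u,u'\}$. In it, $a_{u'}$ has a nonzero coefficient.

Any two facets are joined by a path of adjacent facets. So the relation is determined by its coefficients on one facet, and the space of relations has dimension at most $d$. The $n$ odd stresses $\omega_i-\omega_{-i}$ therefore span a space of dimension at least $n-d$. Thus all maps in (13) are bijective.

*Step 3: there is a missing facet.* Apply Theorem 3.1 with $k=d-2\ge2$. Since $m=n-d>0$, there is a set $F\in\Delta(d-2)$ of size $d+1$. If all its $d$-subsets were faces, then $\Delta$ would be the boundary of the simplex $F$, which is not cs. So some $G\subset F$ is a missing facet. Then $-G$ is a missing facet disjoint from $G$.

*Step 4: induction.* This step follows [KNNZ, Lemma 4.2]. Cut along the boundaries of $G$ and $-G$. Since $g_2(\Delta)<\binom{d+1}2$, neither cut removes a handle, by (M2) and (M3). So we obtain three connected pieces. The involution preserves the middle piece and exchanges the other two:
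$$\Delta=\Delta_1\,\#\,\Delta_0\,\#\,(-\Delta_1).$$
Here $\Delta_0$ is a cs homology manifold with fewer vertices than $\Delta$. Now
$$\binom d2-d=g_2(\Delta_0)+2g_2(\Delta_1).$$
By (M1) and (M2), $g_2(\Delta_0)=\binom d2-d$ and $\Delta_1$ is a stacked sphere. So $\Delta$ arises from $\Delta_0$ by symmetric stacking, and the induction hypothesis applies to $\Delta_0$. ∎

## References

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge University Press, 1998.

[CJT] J. Cruickshank, B. Jackson and S. Tanigawa, Rigidity of symmetric simplicial complexes and the lower bound theorem, arXiv:2304.04693.

[K] G. Kalai, Rigidity and the lower bound theorem I, *Invent. Math.* 88 (1987), 125–151.

[KNNZ] S. Klee, E. Nevo, I. Novik and H. Zheng, A lower bound theorem for centrally symmetric simplicial polytopes, *Discrete Comput. Geom.* 61 (2019), 541–561; arXiv:1706.03447.

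[L] C. W. Lee, P.L.-spheres, convex polytopes, and stress, *Discrete Comput. Geom.* 15 (1996), 389–421.

[M] B. Mourrain, A new criterion for normal form algorithms, in *AAECC-13*, Lecture Notes in Computer Science 1719, Springer, 1999.

[MN] S. Murai and E. Nevo, On the generalized lower bound conjecture for polytopes and spheres, *Acta Math.* 210 (2013), 185–202; arXiv:1203.1720.

[N] I. Novik, A tale of centrally symmetric polytopes and spheres, arXiv:1711.09310.

[NS] I. Novik and E. Swartz, $g$-vectors of manifolds with boundary, arXiv:1909.06729.

[NZ] I. Novik and H. Zheng, The stresses on centrally symmetric complexes and the lower bound theorems, *Algebr. Comb.* 4 (2021), 541–549; arXiv:2008.12503.

[S1] R. P. Stanley, The number of faces of a simplicial convex polytope, *Adv. Math.* 35 (1980), 236–238.

[S2] R. P. Stanley, On the number of faces of centrally-symmetric simplicial polytopes, *Graphs Combin.* 3 (1987), 55–66.

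[S3] R. P. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.

[T] T.-S. Tay, Lower-bound theorems for pseudomanifolds, *Discrete Comput. Geom.* 13 (1995), 203–216.
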